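# On the Complexity of the Chromatic Polynomials of Hereditary Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph property $\mathcal P$, the polynomial $\chi_{\mathcal P}(G;X)$ counts the vertex colorings of $G$ whose color classes induce graphs in $\mathcal P$. Goodall, Hermann, Kotek, Makowsky and Noble determined the complexity of evaluating several such polynomials and asked for a general theorem. We treat all hereditary properties, without assuming closure under disjoint unions. Unless membership in $\mathcal P$ depends only on the order, evaluation is #P-hard at every algebraic point outside $\{0,1,2\}$ when $\mathcal P$ is infinite, and outside $\mathbb N$ when $\mathcal P$ is finite. For properties with finitely many forbidden induced subgraphs we classify all algebraic points, which proves the Difficult Point Dichotomy for them. For general hereditary properties that dichotomy fails at the point 2, even with polynomial-time membership, unless FP = #P.

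## 1. Introduction

Ladner's method [16] produces counting problems that are neither tractable nor #P-hard, provided FP ≠ #P. Natural families, such as the partition functions of [4, 7], often contain no such problem. We show that both phenomena occur among generalized chromatic polynomials.

Graphs are finite and simple unless called multigraphs. A *hereditary property* $\mathcal P$ is a non-empty class of graphs closed under isomorphism and induced subgraphs. A *$\mathcal P$-coloring* is a vertex coloring all of whose classes induce members of $\mathcal P$. The number of $\mathcal P$-colorings with $k$ available colors is the value at $k$ of
$$\chi_{\mathcal P}(G;X)=\sum_\pi X_{(|\pi|)},\qquad X_{(j)}=X(X-1)\cdots(X-j+1),$$
where $\pi$ ranges over the partitions of $V(G)$ whose blocks induce members of $\mathcal P$. These polynomials belong to the framework of [15] and are called Harary polynomials in [14].

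**Examples 1.1.**

1. Edgeless graphs give the chromatic polynomial.
2. Graphs with components of order at most $t$ give the $mcc_t$-colorings.
3. Graphs of maximum degree at most $t$ give the $t$-improper colorings.
4. Graphs with no induced copy of $H$ give the $H$-free colorings.
5. Graphs that are complete or edgeless give the co-colorings.

A property is *additive* if it is closed under disjoint unions. The fifth example is not additive, nor is the fourth when $H$ is disconnected.

### 1.1. The complexity spectrum

We fix $\mathcal P$ and an algebraic number $a\in\mathbb C$, and consider the problem $\chi_{\mathcal P}(-;a)$ of computing $\chi_{\mathcal P}(G;a)\in\mathbb Q(a)$ from $G$. We use the Turing model and polynomial-time Turing reductions. The point $a$ is *easy* if this problem is solvable in polynomial time, and *hard* if it is #P-hard. As in [13], $\mathrm{EASY}(\chi_{\mathcal P})$ is the set of easy points.

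The point 0 is always easy, and evaluation at 1 is the membership problem for $\mathcal P$. Replacing all members of $\mathcal P$ by their complements does not change the complexity at any point. We call $\mathcal P$ *trivial* if membership depends only on the order. In that case every point is easy.

Linial [17] proved that the chromatic polynomial is hard outside $\{0,1,2\}$. Goodall, Hermann, Kotek, Makowsky and Noble [13] obtained full spectra for harmonious, convex and $DU(K_\alpha)$-colorings. For $mcc_t$-colorings they settled the non-negative integers. For $H$-free colorings they recorded #P-hardness at integers $k\ge3$ and NP-hardness at 2, referring to [1, 2].

For the decision problem, Farrugia [8] proved NP-hardness for non-trivial additive hereditary properties and at least two colors, apart from proper 2-colorings. Alekseev, Farrugia and Lozin [3] studied mixtures of additive and co-additive properties.

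Our first theorem needs neither additivity nor decidability of $\mathcal P$.

**Theorem 1.2.** *Let $\mathcal P$ be a non-trivial hereditary property.*

1. *If $\mathcal P$ is infinite, every algebraic $a\notin\{0,1,2\}$ is hard.*
2. *If $\mathcal P$ is finite, every algebraic $a\notin\mathbb N=\{0,1,2,\dots\}$ is hard, and every $a\in\mathbb N$ is easy.*

### 1.2. The point 2

Two vertices are *twins* if no third vertex is adjacent to exactly one of them. This is an equivalence relation, and its classes are cliques or independent sets. The number of classes is the *neighborhood diversity*, or *diversity* for short.

A graph is *split* if its vertices can be partitioned into a clique and an independent set. We call $\mathcal P$ *split-like* if it contains all split graphs, while its bipartite and co-bipartite members have bounded diversity. We call $\mathcal P$ *finitely defined* if it is given by finitely many forbidden induced subgraphs.

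Throughout, bipartite graphs used in constructions have a specified left and right side. A *frame* is a graph $W$ with two vertex subsets $W_L,W_R$. For a bipartite graph $B$, form $W\circ B$ from the disjoint union of $W$ and $B$ by making the right side a clique, joining the left side to $W_L$, and joining the right side to $W_R$.

We call $\mathcal P$ *loose* if every frame has the following property: if $W\circ B\in\mathcal P$ for all edgeless $B$, or for all complete bipartite $B$, then $W\circ B\in\mathcal P$ for all $B$.

**Theorem 1.3.** *Let $\mathcal P$ be a non-trivial hereditary property.*

1. *If $\mathcal P$ has bounded diversity, the point 2 is easy.*
2. *If $\mathcal P$ has unbounded diversity and is not split-like, the point 2 is hard.*
3. *If $\mathcal P$ is split-like and finitely defined, the point 2 is easy when $\mathcal P$ is loose, and hard otherwise.*

### 1.3. The Difficult Point Dichotomy

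The *Difficult Point Dichotomy* of [13] requires that every point be easy or hard, and that the easy points be either all points or a subset of $\mathbb N$. Its authors asked for a logically defined class of polynomials on which it holds.

**Corollary 1.4.** *Over the algebraic numbers, the Difficult Point Dichotomy holds for $\chi_{\mathcal P}$ whenever $\mathcal P$ is finitely defined, that is, definable by a universal first-order sentence. It also holds whenever $\mathcal P$ is hereditary, recognizable in polynomial time, and not split-like.*

| Finitely defined property | $\mathrm{EASY}(\chi_{\mathcal P})$ | Examples |
|---|---|---|
| trivial | all points | all graphs |
| finite, non-trivial | $\mathbb N$ | cliques of order at most $t$, for $t\ge2$ |
| infinite, bounded diversity | $\{0,1,2\}$ | proper colorings, co-colorings |
| split-like and loose | $\{0,1,2\}$ | split graphs |
| all others | $\{0,1\}$ | $mcc_t$ for $t\ge2$; $t$-improper for $t\ge1$; $H$-free for $H$ of order at least 3 |

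*Table 1. Full complexity spectra, assuming FP ≠ #P. All other algebraic points are hard.*

Each example in the last row contains all matchings $nK_2$ or all their complements, so Theorem 1.3(2) applies. For $H$-free graphs, note that $H$ and its complement cannot both have maximum degree at most one when $H$ has at least three vertices. The table thus answers, at all algebraic points, the questions of [13] on $mcc_t$-colorings, $H$-free colorings, $t$-improper colorings and co-colorings.

Corollary 1.4 does not extend to all efficiently recognizable hereditary properties.

**Theorem 1.5.** *If FP ≠ #P, there is a hereditary property, recognizable in polynomial time, for which the point 2 is neither easy nor hard.*

### 1.4. Replacing Linial's Trick

Linial adds a vertex that needs a color of its own. A general property need not admit such a vertex. Instead, Lemma 2.2 lets a highly symmetric part of the input use an integer number of colors, whatever the value of $a$. That part can then confine the remaining vertices to three color classes. The resulting factor $a(a-1)(a-2)$ explains the three exceptional points.

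Several ingredients have earlier sources. Focke and Roth [10] blow up the ends of a critical edge in their work on counting induced subgraphs with hereditary properties. The use of alternating sums over $K_{p,p}$ modulo $p$ follows [6] and goes back to [20]. Lemma 6.1 is a variant of the subcube decomposition of Göbel et al. [12].

### Outline of the paper

Section 2 collects tools. Sections 3 and 4 prove Theorem 1.2, and Sections 5 and 6 prove Theorem 1.3. Section 7 proves Theorem 1.5, and Section 8 lists open problems.

## 2. Tools for the reductions

All our reductions start from the following problems.

**Theorem 2.1.** *The following are #P-hard:*

1. *counting perfect matchings in bipartite graphs [21];*
2. *counting independent sets in bipartite graphs [19];*
3. *computing $Z_A(I)=\sum_{\sigma:V(I)\to[k]}\prod_{xy\in E(I)}A_{\sigma(x),\sigma(y)}$ for a multigraph $I$, where $A$ is a fixed symmetric $k\times k$ matrix of positive integers of rank at least two [4].*

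### 2.1. Changing the number of colors

A set $W\subseteq V(G)$ is *$s$-symmetric* if it is given with a partition into ordered *pieces* of at most $s$ vertices, grouped into at most $s$ *kinds*, such that exchanging two pieces of the same kind is an automorphism of $G$.

Put $V=V(G)\setminus W$ and $q=|V|$. For a partition $\pi$ of $V$, give its blocks distinct colors from $[q]$. Let $N(\pi)$ be the number of extensions to a $\mathcal P$-coloring $V(G)\to[q]$.

**Lemma 2.2.** *Fix $s$ and an algebraic $a\ne0$. For $s$-symmetric $W$, the sum $\sum_\pi a_{(|\pi|)}N(\pi)$ can be computed in polynomial time with an oracle for $\chi_{\mathcal P}(-;a)$.*

*Proof.* Use commuting variables $z_w$ with $z_w^2=0$, and write $z^U=\prod_{w\in U}z_w$. For $B\subseteq V$ put
$$f_B=\sum_{U\subseteq W:\ G[B\cup U]\in\mathcal P}z^U,\qquad g_B=\sum_{U\subseteq W}\chi_{\mathcal P}(G[B\cup U];a)\,z^U .$$
Arbitrary powers of an element with constant term 1 are defined by the binomial series, which terminates. We have
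$$g_\emptyset=f_\emptyset^{\,a},\qquad g_V=\sum_\pi a_{(|\pi|)}f_\emptyset^{\,a-|\pi|}\prod_{B\in\pi}f_B .$$
Indeed, these identities hold for positive integers $a$ by counting, and all coefficients are polynomials in $a$. The required sum is therefore the coefficient of $z^W$ in $g_V\,g_\emptyset^{(q-a)/a}$.

Both $g_V$ and $g_\emptyset$ are invariant under exchanges of pieces. The orbit of a set $U$ is described by a bounded number of integers: for each kind and each set of positions, the number of pieces meeting $U$ in those positions. Thus polynomially many oracle calls determine $g_V$ and $g_\emptyset$.

Splittings of $U$ into two parts are described in the same way and are counted by multinomial coefficients. So invariant elements can be multiplied in polynomial time. The binomial series has at most $|W|+1$ terms, and all numbers that occur have polynomial length. ∎

### 2.2. A critical pair of vertices

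A *blow-up* of a graph replaces each vertex by a possibly empty independent set of *copies*. Two copies are adjacent exactly when their originals are.

Suppose that $\mathcal P$ contains all edgeless graphs but not all graphs. Insert the edges of a non-member one at a time. At some step we have a graph $Q$ with non-adjacent vertices $u,v$ such that every blow-up of $Q$ lies in $\mathcal P$, but some blow-up of $Q+uv$ does not.

Form $Q^+$ by adding a copy $u^*$ of $u$ and a copy $v^*$ of $v$, and then the edges $u^*v$, $uv^*$ and $u^*v^*$. Let $Q^+[r;i,j]$ be the blow-up with $r$ copies of each vertex of $Q$, $i$ copies of $u^*$ and $j$ copies of $v^*$.

Deleting $\{u,v^*\}$ or $\{u^*,v\}$ from $Q^+$ leaves $Q+uv$. Hence only finitely many pairs $(i,j)$ satisfy $Q^+[r;i,j]\in\mathcal P$ for all $r$, and $(0,0)$ is one of them. Let $(c,c')$ be the lexicographically largest. Choose $R\ge1$ so that the two *obstructions*
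$$Q^+[R;c+1,0]\quad\text{and}\quad Q^+[R;c,c'+1]$$
lie outside $\mathcal P$.

For a bipartite graph $B$, form $\langle B\rangle_r$ by *inserting* $B$ into $Q^+[r;c,c']$. This means adding its left vertices as further copies of $u$, its right vertices as further copies of $v$, and then its edges. Here and below, containment of graphs means induced containment.

**Lemma 2.3.**

1. *If $B$ has a vertex of degree at least $R$, then $\langle B\rangle_R$ contains an obstruction.*
2. *Color a blow-up of $Q^+$ having $qc$ copies of $u^*$ and $qc'$ copies of $v^*$ with $q$ colors. Suppose that every color class contains $R$ copies of each vertex of $Q$ and no obstruction. Then every class has exactly $c$ copies of $u^*$ and $c'$ copies of $v^*$.*

*Proof.* Suppose a left vertex has $R$ neighbors. Use these as the only copies of $v$, and discard the copies of $v^*$. The left vertex is then an additional copy of $u^*$. If a right vertex has $R$ neighbors, use them as the only copies of $u$. It is then an additional copy of $v^*$. This proves (1).

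In (2), each class has at most $c$ copies of $u^*$, hence exactly $c$. It then has at most $c'$ copies of $v^*$, hence exactly $c'$. ∎

## 3. Dichotomy theorems: infinite properties

We prove Theorem 1.2(1). By Ramsey's theorem and complementation, we may assume that $\mathcal P$ contains all edgeless graphs. We use the notation of Section 2.2.

Call a bipartite graph $B$ *safe* if $\langle B\rangle_r\in\mathcal P$ for every $r$. Edgeless graphs are safe. Safety is preserved by deleting vertices and by adding isolated vertices. By Lemma 2.3, safe graphs have maximum degree less than $R$.

### 3.1. Choosing the constants

Write $+$ for disjoint union, and let $T_d$ be the star with a left center and $d$ leaves. Let $d\ge0$ be largest such that $tT_d$ is safe for all $t$. Let $b\ge0$ be largest such that
$$M_t=bT_{d+1}+tT_d$$
is safe for all $t$. The number $b$ exists by the maximality of $d$.

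Fix a prime $p\ge R$. For $E\subseteq[p]\times[p]$, let $K_E$ be the bipartite graph with $p$ vertices on each side and edge set $E$. Fix $t$ so large that:

- $M_t+T_{d+1}$ is unsafe;
- for each $E$, the graphs $K_E+M_{t'}$ with $t'\ge t$ are all safe or all unsafe.

Fix $r\ge R$ such that $\langle B\rangle_r\notin\mathcal P$ for every unsafe $B$ among the finitely many graphs $M_t+T_{d+1}$, $K_E$ and $K_E+M_t$. Put
$$\sigma=\sum_{K_E\text{ safe}}(-1)^{|E|},\qquad \sigma'=\sum_{K_E+M_t\text{ safe}}(-1)^{|E|}.$$
Both sums are invariant under the translations of $\mathbb Z_p\times\mathbb Z_p$. The only fixed sets $E$ are the empty set, which contributes 1, and the full set, which contributes nothing. Hence $\sigma\equiv\sigma'\equiv1\pmod p$, and both are non-zero.

### 3.2. The construction

Let $I$ be a bipartite graph whose independent sets we wish to count. We build a bipartite graph in which each vertex has a *list* contained in $\{1,2,3\}$.

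1. Take $I$. Give its left vertices the list $\{1,2\}$ and its right vertices the list $\{1,3\}$.
2. Attach $d$ new leaves to each left vertex of $I$, and add a disjoint copy of $M_t$. These new vertices have the list $\{1\}$.
3. For $i=1,2,3$, add an *anchor* $A_i\cong K_{E_i}$ whose vertices have the list $\{i\}$.
4. Whenever $i$ is missing from the list of a vertex, including an anchor vertex, join that vertex to the whole opposite side of $A_i$.

Let $V$ be the vertex set so obtained, and let $q=|V|$. Add $m$ left *guards*, joined to all right vertices of $V$, and $m$ right guards, joined to all left vertices of $V$.

Insert the result into $Q^+[\ell;qc,qc']$ to obtain $G_{\mathbf E}$, where $\mathbf E=(E_1,E_2,E_3)$. We call the $\ell$ original copies of each vertex of $Q$ the *background*. The numbers $m$ and $\ell$ are chosen below.

The complement of $V$ is $s$-symmetric for a constant $s$, with single vertices as pieces. By Lemma 2.2 we can compute
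$$Y=\sum_\pi a_{(|\pi|)}\nu(\pi),\qquad \nu(\pi)=\sum_{\mathbf E}(-1)^{|E_1|+|E_2|+|E_3|}N_{\mathbf E}(\pi),$$
where $N_{\mathbf E}(\pi)$ counts extensions to $G_{\mathbf E}$. Let $\mu$ be the number of ways to give each of the $q$ colors to exactly $c$ copies of $u^*$ and $c'$ copies of $v^*$. Put
$$\kappa=\mu\,q^{\ell|V(Q)|}(q-3)^{2m}.$$

### 3.3. Counting the extensions

If an anchor meets two blocks of $\pi$, then one of its left vertices and one of its right vertices lie in different blocks. Toggling this pair changes no color class and reverses the sign. So $\nu(\pi)=0$.

Assume from now on that each anchor lies within a block. Call a coloring of the background *ample* if every color occurs on at least $r$ copies of each vertex of $Q$. Dividing the $\ell$ copies into $r$ groups shows that non-ample colorings contribute, in absolute value, at most
$$\varepsilon_1=2^{3p^2}q^{\,2m+q(c+c')}\,|V(Q)|\,qr\,(1-1/q)^{\lfloor\ell/r\rfloor}$$
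to $\nu(\pi)/\kappa$.

Consider a $\mathcal P$-coloring with ample background. By Lemma 2.3(2), each color class contains $\langle B\rangle_r$ and is contained in $\langle B\rangle_\ell$, where $B$ is its part of the inserted graph. By Lemma 2.3(1), $B$ has maximum degree less than $R$. It follows that:

- a vertex of $V$ with the color of $A_i$ has $i$ in its list;
- the three anchors have different colors;
- no guard has the color of an anchor.

Suppose $\pi$ has a fourth block, and take a vertex in it. Fewer than $R$ of the $m$ guards adjacent to this vertex share its color. Thus the ample colorings contribute, in absolute value, at most
$$\varepsilon_2=2^{3p^2}R\,(1-1/q)^{\lfloor m/R\rfloor}$$
to $\nu(\pi)/\kappa$.

There remain the partitions into three blocks that respect the lists. They correspond to the subsets $S\subseteq V(I)$, where $S$ is the part placed with $A_1$. The guards may use the other $q-3$ colors freely, because they induce an edgeless graph.

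For $i=2,3$, the block of $A_i$ is $K_{E_i}$ together with isolated vertices. Summing over $E_i$ gives a factor $\sigma$.

If $S$ contains an edge of $I$, the block of $A_1$ contains $M_t+T_{d+1}$, and there is no ample extension. If $S$ is independent, this block is $K_{E_1}+M_{t'}$, for some $t'\ge t$, together with isolated vertices. Summing over $E_1$ gives $\sigma'$. The ample contribution to $\nu(\pi)$ is then exactly $\kappa\sigma^2\sigma'$.

There are at most $q^q$ partitions, and $|a_{(|\pi|)}|\le(|a|+q)^q$. Since $a_{(3)}\ne0$, the number $i(I)$ of independent sets satisfies
$$\left|\frac{Y}{\kappa\,\sigma^2\sigma'\,a_{(3)}}-i(I)\right|\le\frac{q^q(|a|+q)^q}{|a_{(3)}|}(\varepsilon_1+\varepsilon_2).$$
Choosing first $m=O(q^2\log q)$ and then $\ell=O(qm\log q)$ makes this less than $1/4$. Elements of the fixed field $\mathbb Q(a)$ can be approximated numerically in polynomial time, so rounding gives $i(I)$. Theorem 2.1(2) completes the proof. ∎

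## 4. Dichotomy theorems: finite properties

We prove Theorem 1.2(2). Let $n_0$ be the largest order of a member of $\mathcal P$. For $k\in\mathbb N$, the value $\chi_{\mathcal P}(G;k)$ vanishes when $G$ has more than $kn_0$ vertices, so $k$ is easy. Fix an algebraic $a\notin\mathbb N$.

### 4.1. A squarefree polynomial

By Möbius inversion there is a graph invariant $\hat f$ such that, for every graph $J$,
$$[J\in\mathcal P]=\sum_{A\subseteq E(J)}\hat f(V(J),A).\tag{1}$$
Here the brackets denote an indicator. The invariant vanishes on graphs of order greater than $n_0$. Take a variable $y_F$ for each connected graph $F$, and define the polynomial
$$\Phi(y)=\sum_J\hat f(J)\prod_F\frac{y_F^{\,m_F(J)}}{m_F(J)!}.$$
The sum is over isomorphism types, and $m_F(J)$ is the number of components of $J$ isomorphic to $F$. As $\mathcal P$ is non-trivial, $\Phi$ involves a variable other than $y_{K_1}$.

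**Lemma 4.1.** *The polynomial $\Phi$ is squarefree over $\mathbb C$.*

*Proof.* We first show that $e_D(t)=\sum_{m\in D}t^m/m!$, in multi-index notation, is squarefree for every finite non-empty down-set $D\subseteq\mathbb N^k$. For $k=1$, the polynomial $e_D-e_D'$ is a monomial and $e_D(0)=1$, so there is no repeated root.

For $k>1$, suppose that $\Psi^2$ divides $e_D$, where $\Psi$ has positive degree in $t_1$, say. The leading coefficient of $e_D$ in $t_1$ is a scalar multiple of $e_{D'}$ for a down-set $D'\subseteq\mathbb N^{k-1}$. By induction, the leading coefficient of $\Psi$ in $t_1$ is constant. Setting the other variables to zero now contradicts the case $k=1$.

Suppose that $\Psi^2$ divides $\Phi$, with $\Psi$ non-constant. Identify monomials with graphs, and choose a non-constant monomial $J$ of $\Psi$ with fewest edges. Substitute
$$y_F=\frac1{|\mathrm{Aut}(F)|}\sum_{h\in\mathrm{Hom}(F,J)}\ \prod_{w\in V(F)}t_{h(w)}.$$
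This is the exponential generating function for spanning copies of $F$ in blow-ups of $J$. By (1), it turns $\Phi$ into $e_D$, where $D$ is the set of multiplicity vectors whose blow-ups lie in $\mathcal P$.

A monomial of $\Psi$ contributes to the coefficient of $\prod_{i\in V(J)}t_i$ exactly when it is a spanning subgraph of $J$. By the choice of $J$, only $J$ itself contributes. So $\Psi$ remains non-constant after the substitution, a contradiction. ∎

Fix a graph $F$ of largest order such that $y_F$ occurs in $\Phi$. It has at least one edge. Write $\Phi_H=\partial\Phi/\partial y_H$. By Lemma 4.1, the discriminant of $\Phi$ in $y_F$ is non-zero. Hence there is a point $\eta$ with algebraic coordinates such that
$$\Phi(\eta)=0,\qquad \xi:=\Phi_F(\eta)\ne0 .$$

### 4.2. Signed pieces

Let $I$ be a bipartite graph with $q=2n$ vertices. We attach pieces to $I$. A piece is a connected graph in which some vertices are marked $L$ and some are marked $R$, possibly both. A mark $L$ joins its vertex to all left vertices of $I$, and a mark $R$ joins it to all right vertices. Different pieces are non-adjacent.

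Fix an edge $f_1f_2$ of $F$ and a vertex $f_0$ such that $F-f_0$ is connected. We use the following pieces, each with its own indeterminate weight.

1. For every variable $y_H$ of $\Phi$, an unmarked copy of $H$, with weight $t_H$.
2. For every component $J$ of $F-f_1-f_2$, a copy of $J$ with the neighbors of $f_1$ marked $L$ and those of $f_2$ marked $R$, with weight $r_J$.
3. Two copies of $F-f_0$, with the neighbors of $f_0$ marked $L$ in one and $R$ in the other, with weights $s_L$ and $s_R$.

The *switches* of a piece are its edges and its marks. Turning a switch off deletes the corresponding edges. A *signed sum* is a sum over all settings of the switches, with a factor $-1$ for each switch that is off.

For $B\subseteq V(I)$, attach a collection of pieces to $I[B]$ and take the signed sum of the indicator of $\mathcal P$. Let $\varphi_B(t,r,s)$ be the exponential generating function of these numbers over all multiplicities of the pieces. Put
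$$\Omega=\sum_\pi a_{(|\pi|)}\,\varphi_\emptyset^{\,q-|\pi|}\prod_{B\in\pi}\varphi_B,\tag{2}$$
where $\pi$ ranges over the partitions of $V(I)$.

**Lemma 4.2.** *The polynomial $\Omega$ can be computed in polynomial time with an oracle for $\chi_{\mathcal P}(-;a)$.*

*Proof.* Attach pieces to $I$, and take the signed sum of the quantity in Lemma 2.2. A coloring in which some piece is not monochromatic cancels on toggling a bichromatic edge of that piece. For the other colorings, the signed sum factors over the colors. The exponential generating function of the results is therefore (2).

This polynomial has a bounded number of variables and degree at most $qn_0$. For each coefficient, group the switch settings according to how many pieces are in each state. There are polynomially many groups, and Lemma 2.2 applies to each. ∎

By (1), the signed sum defining $\varphi_B$ is the sum of $\hat f$ over those spanning subgraphs that use at least one edge of every switch. Each piece then lies within one component. Decomposing into components gives, with $z_x^2=0$ as before,
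$$\sum_B\varphi_Bz^B=\Phi(\tilde y).\tag{3}$$
Here the coefficient of $z^B$ in $\tilde y_H$ is the exponential generating function for those spanning subgraphs that use every switch and are isomorphic to $H$. We read three facts from (3).

*The empty set.* No mark can be used when $B=\emptyset$. Hence $\varphi_\emptyset=\Phi(t)$.

*Single vertices.* By the maximality of the order of $F$, a piece of the third sort can contribute to a variable of $\Phi$ only together with one vertex of $I$ and no other piece. It then forms $F$. So, for a left vertex $x$ and a right vertex $x'$, there are polynomials $\alpha,\beta$ with
$$\varphi_{\{x\}}=\alpha(t,r)+s_L\Phi_F(t),\qquad \varphi_{\{x'\}}=\beta(t,r)+s_R\Phi_F(t).$$

*Pairs.* For a non-adjacent pair $B$, the polynomial $\varphi_B$ depends only on the sides of its vertices. An edge adds
$$\Delta(t,r)=\sum_H\Phi_H(t)\,\delta_H(r),$$
where $\delta_H$ counts the copies of $H$ that use this edge. The coefficient of $\prod_Jr_J$ in $\delta_H$ is 1 for $H=F$ and 0 otherwise. Thus $\Delta(\eta,r)$ is a non-zero polynomial. Fix a rational $r$ with $\Delta:=\Delta(\eta,r)\ne0$.

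### 4.3. Extracting perfect matchings

Take new indeterminates $\tau,\lambda,\rho$. In (2), substitute $t_H=\eta_H$ for $H\ne F$, and
$$t_F=\eta_F+\frac{\tau^2}{\xi},\qquad s_L=\frac{\tau\lambda-\alpha(\eta,r)}{\xi},\qquad s_R=\frac{\tau\rho-\beta(\eta,r)}{\xi}.$$
Then $\varphi_\emptyset=\tau^2+O(\tau^4)$, and single vertices have weight $\tau\lambda+O(\tau^2)$ or $\tau\rho+O(\tau^2)$. At $\tau=0$, a pair $B$ has weight
$$\omega(B)=\omega_0(B)+\Delta\,[B\in E(I)],$$
where $\omega_0(B)$ is a constant depending only on the sides of its vertices.

A partition with $n_1$ singletons, $n_2$ pairs and $n_3$ larger blocks gives a term whose order in $\tau$ is at least
$$2(q-n_1-n_2-n_3)+n_1\ \ge\ q+n_3.$$
So, for $i+j$ even, the coefficient of $\tau^q\lambda^i\rho^j$ in $\Omega$ is $a_{(n+(i+j)/2)}M(i,j)$. Here $M(i,j)$ is the total $\omega$-weight of the matchings of the complete graph on $V(I)$ that miss exactly $i$ left and $j$ right vertices. Since $a\notin\mathbb N$, we obtain every $M(i,j)$.

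Let $h(i,j)$ be the total weight of the perfect matchings on $i$ left and $j$ right vertices with pair weights $-\omega_0$. It is computable by recursion on the partner of one vertex. Expand $\prod(\omega-\omega_0)$ over the pairs of a perfect matching of the complete graph, and sum over all such matchings. This gives
$$\Delta^n\cdot\#\{\text{perfect matchings of }I\}=\sum_{i,j}M(i,j)\,h(i,j).$$
All computations take place in the fixed number field $\mathbb Q(a,\eta)$. Theorem 2.1(1) completes the proof. ∎

## 5. Two colors: properties that are not split-like

We prove Theorem 1.3(2). We use the following description of the nine minimal classes of unbounded diversity.

**Theorem 5.1 (Lozin [18]).** *A hereditary property of unbounded diversity contains a family of graphs of the following form, one for every $n$. The vertices are $x_1,\dots,x_n,y_1,\dots,y_n$. Each of the sets $\{x_i\}$ and $\{y_i\}$ is a clique or an independent set. The condition for $x_iy_j$ to be an edge is one of $i=j$, $i\ne j$, $i\le j$. These choices do not depend on $n$.*

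### 5.1. Sums of typed graphs

A *typed graph* has a type assigned to each vertex. Let $\rho$ be a $\{0,1\}$-valued function on ordered pairs of types. The *sum* $B\oplus B'$ is the disjoint union in which a vertex of type $\theta$ in $B$ is joined to a vertex of type $\theta'$ in $B'$ when $\rho(\theta,\theta')=1$. This operation is associative. Write $\Sigma\mathcal U$ for the set of finite sums of members of $\mathcal U$, including the empty sum.

We choose types, and a family of typed graphs called *cells*, in one of two ways.

*Case 1: $\mathcal P$ contains all matchings or all their complements.* Assume the former. There is one type $\mathsf x$, the sum is disjoint union, and all graphs are cells.

*Case 2: otherwise.* Then $\mathcal P$ misses a bipartite graph and a co-bipartite graph. Take a family from Theorem 5.1. If $\mathcal P$ contains all split graphs, choose this family bipartite or co-bipartite, which is possible as $\mathcal P$ is not split-like. Use two types $\mathsf x,\mathsf y$, and let $\rho$ record the adjacency between vertices of index 1 and vertices of index 2. A cell is a typed graph in which two vertices of the same type $\theta$ are adjacent exactly when $\rho(\theta,\theta)=1$.

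In both cases some cell lies outside $\mathcal P$. Also, every sum of cells of order at most two lies in $\mathcal P$. In Case 2 this holds because each such cell is either a copy of $\{x_1,y_1\}$ or a sum of single vertices, so the sum embeds in a member of the family.

List the cells by increasing order. Let $F$ be the first for which some sum of copies of $F$ and earlier cells lies outside $\mathcal P$. Let $\mathcal U_0$ be the set of earlier cells. Since $F$ has at least three vertices, it has two vertices $f_1,f_2$ of one type, say $\mathsf x$. Complementing in Case 2 if necessary, assume $\rho(\mathsf x,\mathsf x)=0$.

Define
$$\mathcal P'=\{G:\ Z\oplus G\in\mathcal P\text{ for all }Z\in\Sigma\mathcal U_0\},$$
where all vertices of $G$ have type $\mathsf x$. This property is hereditary, and it contains all edgeless graphs but not all graphs. Apply Section 2.2 to $\mathcal P'$ to obtain $Q,Q^+,c,c',R$.

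Add the vertices of $Q^+$ as new types. Between new types, $\rho$ is adjacency in $Q^+$. Between an old type $\theta$ and a new type, in either order, it is $\rho(\theta,\mathsf x)$. Thus a single vertex of a new type commutes with every summand, and old vertices see it as a vertex of type $\mathsf x$ placed last.

Let $C$ be the sum of $c$ vertices of type $u^*$ and $c'$ vertices of type $v^*$. Call a set $\mathcal U$ *free* if $C\oplus Z\in\mathcal P$ for all $Z\in\Sigma\mathcal U$. Let $\mathcal U_1$ consist of $\mathcal U_0$ and the single vertices with types in $V(Q)$. It is free by the choice of $(c,c')$.

### 5.2. An edge gadget

Given a free set $\mathcal U$, call a typed graph $B$ *good* if $B\in\Sigma\mathcal U$, and *bad* if $\mathcal U\cup\{B\}$ is not free. A 2-coloring is *clean* if both classes are good.

**Lemma 5.2.** *There are a free set $\mathcal U\supseteq\mathcal U_1$, closed under induced subgraphs, and a typed graph $\Gamma$ with two non-adjacent vertices of type $v$, called ports, such that:*

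1. *every induced subgraph of $\Gamma$ is good or bad;*
2. *the numbers $w_=$ and $w_{\ne}$ of clean extensions of a coloring of the ports with equal, respectively different, colors are positive and distinct.*

*Proof.* Let $L$ be an edge with ends of types $\mathsf x$ and $v$.

Suppose first that $\mathcal U_1\cup\{L\}$ is not free. Take $\mathcal U=\mathcal U_1$. Let $\Gamma$ be $F\oplus p_1\oplus p_2$, with ports $p_1,p_2$, together with the edges $p_1f_1$ and $p_2f_2$. An induced subgraph is bad if it contains $F$ or one of these edges, and good otherwise. With $k=|V(F)|-2\ge1$, we get $w_==2^k-1$ and $w_{\ne}=2^k$.

Suppose next that $\mathcal U_1\cup\{L\}$ is free. Sums of copies of $L$ are matchings, so we are in Case 1. Replace $f_1$ in $F$ by two non-adjacent copies $p_1,p_2$ of type $v$. For $T\subseteq V(F)\setminus\{f_1\}$, let $T^1$ and $T^2$ be the subgraphs induced by $T\cup\{p_1\}$ and $T\cup\{p_1,p_2\}$.

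Starting from $\mathcal U_1\cup\{L\}$, add these graphs in order of $|T|$, with $T^1$ before $T^2$, for as long as the set remains free. Some addition must fail, because the last graph $T^1$ is $F$ with one type changed, and its sums with members of $\mathcal U_0$ are still disjoint unions. Let $\mathcal U$ be the set reached, let the failure occur at $T$, and put $\Gamma=T^2$.

If $T^2$ fails, then $T\ne\emptyset$, and all proper induced subgraphs of $\Gamma$ are good. Thus $w_==2^{|T|}-1$ and $w_{\ne}=2^{|T|}$.

If $T^1$ fails, then $|T|\ge2$, since otherwise $T^1$ would be $L$ or a sum of single vertices. An induced subgraph is bad if it contains $T$ and a port, and good otherwise. Thus $w_==2^{|T|}-1$ and $w_{\ne}=2^{|T|}-2$. ∎

### 5.3. The reduction

Since $\mathcal P$ need not be additive, it may allow a bounded number of unclean gadgets. We remove their effect by interpolation.

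Call a sequence $\gamma_1,\dots,\gamma_j$ of unclean colorings of $\Gamma$ *tolerated* if, for each of the two colors, the corresponding classes $B_1,\dots,B_j$ satisfy
$$C\oplus Z\oplus B_1\oplus Z\oplus\cdots\oplus B_j\oplus Z\in\mathcal P\qquad\text{for all }Z\in\Sigma\mathcal U.\tag{4}$$
The empty sequence is tolerated, and so is every subsequence of a tolerated sequence. Each bad graph can occur only boundedly often in (4). So tolerated sequences have a maximum length $D$. Let $\nu\ge1$ be the number of those of length $D$.

By adding together finitely many witnesses, choose $Z_0\in\Sigma\mathcal U$ such that:

- it contains $R$ summands that are single vertices of each type in $V(Q)$;
- it contains a summand from $\Sigma\mathcal U_0$ witnessing that both obstructions lie outside $\mathcal P'$;
- it witnesses the failure of (4) for every non-tolerated sequence of length at most $D+1$.

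Every non-tolerated sequence has a non-tolerated subsequence of length at most $D+1$, so $Z_0$ is a witness for all of them.

Let $I$ be a multigraph, let $0\le t\le D$, and let $Z$ be the sum of $m$ copies of $Z_0$. Form
$$C\oplus C\oplus Z\oplus\Gamma\oplus Z\oplus\cdots\oplus\Gamma\oplus Z,$$
with one copy of $\Gamma$ for each edge of $I$, followed by $t$ *dummy* copies. Assign the ports of an edge's copy to the two ends of that edge.

For each vertex $i$ of $I$, append as further summands $2R$ vertices of type $u$ and $2R$ vertices of type $v$. Join the former to the latter and to the ports assigned to $i$. Call these edges *wires*, and call the resulting graph $G_t$.

The copies of $Z$ form the background. A coloring of the background is *ample* if each copy of $Z$ has a monochromatic copy of $Z_0$ in each color. The proportion of non-ample colorings is at most
$$2\,(|E(I)|+t+1)\,\bigl(1-2^{-|V(Z_0)|}\bigr)^m.\tag{5}$$

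Fix an ample coloring, and consider an extension to a $\mathcal P$-coloring. By Lemma 2.3(2), each color takes one copy of $C$ from $C\oplus C$. By Lemma 2.3(1), the wires contain no monochromatic star with $R$ leaves.

Among the $2R$ new vertices of type $v$ at $i$, some $R$ share a color. Hence all the new vertices of type $u$ at $i$ have the other color, and therefore all wires at $i$ are bichromatic.

Once the wires are bichromatic, each color class is a sum, and clean gadgets can be absorbed into the background. So an extension is a $\mathcal P$-coloring exactly when:

- $C\oplus C$ is divided evenly;
- all wires are bichromatic;
- the sequence of unclean gadget colorings is tolerated.

Let $N_t$ count the colorings of the gadgets and wire vertices that satisfy the last two conditions. Every ample coloring then has $\binom{2c}{c}\binom{2c'}{c'}N_t$ extensions. The number of vertices outside the background does not depend on $m$. By (5), a polynomially large $m$ lets us recover $N_t$ by dividing $\chi_{\mathcal P}(G_t;2)$ by the number of background colorings and rounding.

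Let $w=2w_=+2w_{\ne}$ be the number of clean colorings of $\Gamma$. Sorting by the number of unclean dummies gives
$$N_t=\sum_{j=0}^D\binom tj w^{\,t-j}\,n_j,$$
where the $n_j$ do not depend on $t$. For $t=0,\dots,D$ this is a triangular system, and we solve it for $n_D$.

When $D$ dummies are unclean, all other gadgets must be clean. Hence
$$n_D=\nu\,Z_A(I),\qquad A=\begin{pmatrix}w_=&w_{\ne}\\ w_{\ne}&w_=\end{pmatrix}.$$
Lemma 5.2 and Theorem 2.1(3) complete the proof. ∎

## 6. Two colors: the remaining cases

### 6.1. Bounded diversity

An *$r$-pattern* on $G$ is a partial map $\tau:V(G)\to[r]$ together with a symmetric $\{0,1\}$-matrix $M$ of order $r$. A set *follows* the pattern if it lies in the domain of $\tau$, and two of its vertices $x,y$ are adjacent exactly when $M_{\tau(x),\tau(y)}=1$.

**Lemma 6.1.** *Fix $r$. Given $G$, two $r$-patterns and a partial 2-coloring, we can count in polynomial time the extensions whose $i$-th class follows the $i$-th pattern for $i=1,2$.*

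*Proof.* A vertex outside the domain of a pattern has a forced color. Precolored vertices impose only unary conditions on the others. Divide the uncolored vertices into at most $r^2$ groups according to their two labels.

Suppose the patterns disagree on a pair of groups $X,Y$, say with the first prescribing adjacency. Let $S\subseteq X$ and $T\subseteq Y$ be the parts receiving color 1.

Let $X\ne Y$. Then $N(x)\cap Y\supseteq T$ for $x\in S$, and $N(x)\cap Y\subseteq T$ for $x\in X\setminus S$. So either $T=N(x)\cap Y$ for some $x\in X$, or
$$S=\{x\in X:|N(x)\cap Y|>|T|\}.$$
Thus $T$ or $S$ belongs to a known list of linear length. Inclusion–exclusion over these two events reduces the count to polynomially many instances in which $X$ or $Y$ is precolored.

Let $X=Y$. The same comparison within $G[X]$ shows that $S$ is an open neighborhood, a closed neighborhood, or the set of vertices of degree at least $|S|$. Again there are linearly many candidates.

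After at most $r^2$ such steps, the patterns agree on all uncolored pairs. The remaining binary conditions say that a pair with the wrong adjacency receives different colors. These colorings are counted component by component. ∎

Order $V(G)$ and fix $h\ge2$. The *$h$-kernel* of $C\subseteq V(G)$ consists of the first $h$ vertices of each twin class of $G[C]$, or of the whole class if it is smaller.

**Lemma 6.2.** *Let $K$ be its own $h$-kernel and have diversity at most $r$. Then the sets with $h$-kernel $K$ are exactly the supersets of $K$ that follow a certain $r$-pattern, which is computable from $K$ in polynomial time.*

*Proof.* Label the vertices of $K$ by their twin classes, and read the matrix from $G[K]$, with diagonal entry 0 for a singleton class. Give $x\notin K$ the label of a class if that class has $h$ vertices, all of which precede $x$ and are twins of $x$ in $G[K\cup\{x\}]$. There is at most one such class.

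If $C\supseteq K$ follows this pattern, its twin classes are the label classes, so its kernel is $K$.

Conversely, let $C$ have kernel $K$. Suppose $w\in C\setminus K$ distinguishes $x,y\in K$. The twin class of $w$ has two vertices in $K$ and contains at most one of $x,y$. So a vertex of $K$ also distinguishes $x$ and $y$. Hence the twin classes of $G[K]$ are the traces of those of $G[C]$, and $C$ follows the pattern. ∎

*Proof of Theorem 1.3(1).* Let $\mathcal P$ have diversity at most $r$. Graphs of diversity at most $r$ are described by one of finitely many matrices and a vector in $\mathbb N^r$. Every subset of $\mathbb N^r$ has finitely many minimal elements, by Dickson's lemma. So there are finitely many minimal non-members of $\mathcal P$ of diversity at most $r$. Let $h\ge2$ bound their orders.

A set of diversity at most $r$ induces a member of $\mathcal P$ exactly when its $h$-kernel does. Enumerate the polynomially many pairs of kernels inducing members of $\mathcal P$, and apply Lemmas 6.1 and 6.2. ∎

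### 6.2. Loose properties

Let $\mathcal P$ be split-like, loose, and defined by forbidden graphs of order at most $h$. We use two published results.

**Theorem 6.3.**

1. *(Chudnovsky and Seymour [5].) Suppose a hereditary property excludes a disjoint union of cliques and a complete multipartite graph. Then, for some $k$, each member can be partitioned into a set of clique number at most $k$ and a set of independence number at most $k$.*
2. *(Feder, Hell, Klein and Motwani [9], the sparse–dense partition algorithm.) For fixed $k$, one can find such a partition of a given graph, or decide that none exists, in polynomial time.*

Our property excludes a matching and the complement of a matching, so (1) gives a constant $k$. Given $G$, find a partition $V(G)=A\cup B$ in which $A$ has clique number at most $2k$ and $B$ has independence number at most $2k$. If there is none, then $\chi_{\mathcal P}(G;2)=0$.

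Since $\mathcal P$ is split-like, Theorem 5.1 shows that its members with clique number or independence number at most $2k$ have diversity at most some constant $r$. So we need only consider color classes $C$ for which $C\cap A$ and $C\cap B$ have diversity at most $r$.

For such a set $C$, let $K_0$ be the union of the 2-kernels of $C\cap A$ and $C\cap B$. The *$i$-type* of a vertex consists of its part ($A$ or $B$), its label from Lemma 6.2, and its neighborhood in $K_i$. Form $K_{i+1}$ by adding the first $\ell$ vertices of each $i$-type in $C\setminus K_i$, or all of them if there are fewer. Here $\ell>2k$ is a constant large enough for the Ramsey argument below. The set $K_{h+1}$ has bounded size.

**Lemma 6.4.** *If $G[K_{h+1}]\in\mathcal P$, then $G[C]\in\mathcal P$.*

*Proof.* Let $F\subseteq C$ have at most $h$ vertices. It misses some layer $K_{i+1}\setminus K_i$ with $0\le i\le h$. Put $W=F\cap K_i$. For each $x\in F\setminus W$, this layer contains $\ell$ vertices of the $i$-type of $x$.

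By the bipartite Ramsey theorem, we can choose disjoint $h$-sets $T_x$ of these vertices such that any two of the sets are completely joined or not joined at all. Each $T_x$ is attached to $W$ as $x$ is. It is independent if $x\in A$ and a clique if $x\in B$, because $\ell>2k$. If $x,y$ are in the same part, then $T_x,T_y$ are joined exactly when $xy$ is an edge.

The graph on $W\cup\bigcup_xT_x$ lies in $\mathcal P$. Take $x\in A$ and $y\in B$, both in $F\setminus W$. As forbidden graphs have order at most $h$, the graph remains in $\mathcal P$ when $T_x,T_y$ are enlarged arbitrarily. Apply looseness, with all other vertices as the frame. It allows us to reverse the adjacency between $T_x$ and $T_y$.

Repeating this step, we make all these adjacencies agree with $G[F]$. So $G[F]\in\mathcal P$, and $G[C]$ contains no forbidden graph. ∎

Enumerate the sequences $K_0,\dots,K_{h+1}$ for both colors, keeping those whose last sets induce members of $\mathcal P$. Prescribing such a sequence imposes a pattern on $A$, a pattern on $B$, and a partial coloring: listed vertices belong to the class, and vertices that would otherwise have been listed do not.

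No remaining condition connects $A$ with $B$. The count for a pair of sequences is therefore a product of two counts from Lemma 6.1. This proves the easy half of Theorem 1.3(3).

### 6.3. Properties that are not loose

Let $\mathcal P$ be split-like and defined by forbidden graphs of order at most $h$. Suppose it is not loose, and choose a violating frame $W$ of least order. It is non-empty, since $\mathcal P$ contains all split graphs.

By minimality, $W'\circ B\in\mathcal P$ for every proper induced subframe $W'$ and every $B$. Put $\mathcal L=\{B:W\circ B\in\mathcal P\}$. Distinguishing whether $W$ is monochromatic gives
$$\chi_{\mathcal P}(W\circ B;2)=(2^{|V(W)|}-2)\,2^{|V(B)|}+2\,\#\{S\subseteq V(B):B[S]\in\mathcal L\}.$$
So we can count the induced subgraphs in $\mathcal L$.

Taking bipartite complements if necessary, we may assume that $\mathcal L$ contains all edgeless bipartite graphs but not all bipartite graphs. Inserting edges one at a time, we find a bipartite graph $Q$ with a left vertex $u$ and a right vertex $v$ such that all blow-ups of $Q$ lie in $\mathcal L$, but the $h$-fold blow-up of $Q+uv$ does not.

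Given a bipartite graph $I$, replace $u$ and $v$ by the two sides of $I$, and add the edges of $I$. Blow up each vertex of $I$ into $t$ copies, and each other vertex into $t'$ copies.

Membership of an induced subgraph in $\mathcal L$ depends only on its multiplicities truncated at $h$. For a vertex of $I$, a multiplicity $j<h$ arises in $\binom tj$ ways, and the truncated multiplicity $h$ arises in $2^t-\sum_{j<h}\binom tj$ ways. The same holds for the other vertices with $t'$. Summing the products of these factors expresses our count as $\Pi(t,2^t,t',2^{t'})$, where $\Pi$ is a polynomial of degree at most $d=O(|V(I)|)$.

The functions $t^i2^{jt}$ with $0\le i,j\le d$ form a basis for the solutions of a linear recurrence of order $(d+1)^2$. Hence the counts for $0\le t,t'<(d+1)^2$ determine $\Pi$ by linear algebra.

In $\Pi(0,2,0,1+Y)$, only the multiplicities 0 and $h$ survive. The coefficient of $Y^{|V(Q)|-2}$ counts the sets $S\subseteq V(I)$ for which the $h$-fold blow-up of $S\cup(V(Q)\setminus\{u,v\})$ lies in $\mathcal L$. These are exactly the independent sets of $I$. Theorem 2.1(2) completes the proof of Theorem 1.3. ∎

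## 7. A hereditary property without the dichotomy

We prove Theorem 1.5. Recall that a graph is split exactly when it has no induced $2K_2$, $C_4$ or $C_5$ [11].

Let $x$ be a vertex of degree one in $G$. Start at its neighbor and move within $G-x$, alternately along edges and non-edges, beginning with an edge. Let $D_j(x)$ be the set of vertices reachable in at most $2j$ steps.

For a set $S$ of positive integers, call $x$ a *root* if it has degree one, $G-x$ is split, and
$$|D_j(x)|\le3j\qquad\text{for all }j\in S.$$
Let $\mathcal P_S$ consist of the split graphs and the graphs that have a root.

This property is hereditary. Deleting a root or its neighbor leaves a split graph, and any other deletion preserves the root. Membership of a graph of order $n$ can be tested in polynomial time from $S\cap[1,n]$.

**Lemma 7.1.** *If $S$ is finite, the point 2 is easy for $\mathcal P_S$.*

*Proof.* We check the hypotheses of Theorem 1.3(3).

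A bipartite member has a vertex cover of size at most three, and so does the complement of a co-bipartite member. Thus $\mathcal P_S$ is split-like.

A non-member contains a set $T$ inducing $2K_2$, $C_4$ or $C_5$. For each $x\in T$, boundedly many vertices witness that $x$ is not a root: two neighbors, a non-split subgraph avoiding $x$, or walks to $3j+1$ vertices of $D_j(x)$ for some $j\in S$. These witnesses together with $T$ induce a non-member, because any root would have to lie in $T$. So $\mathcal P_S$ is finitely defined.

For looseness, suppose $W\circ B\in\mathcal P_S$, where $B$ is edgeless or complete bipartite and has more than $5+3\max(S\cup\{0\})$ vertices on each side. Let $B'$ be any bipartite graph.

If $W\circ B$ is split, some left vertex lies in its independent part and some right vertex lies in its clique. The same partition of $W$ then shows that $W\circ B'$ is split.

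Otherwise there is a root $x$, and it lies in every induced $2K_2$, $C_4$ and $C_5$. Permutations of either side of $B$ are automorphisms, so $x\in W$. The sets $N(x)$ and $D_j(x)$, for $j\in S$, are invariant under these permutations and smaller than a side. They therefore lie in $W$, and they are unchanged in $W\circ B'$. The preceding paragraph, applied to $W-x$, shows that $x$ is still a root. ∎

**Lemma 7.2.** *If $S$ is cofinite, the point 2 is hard for $\mathcal P_S$.*

*Proof.* Choose $j_0\ge4$ such that $S$ contains every $j\ge j_0$. Given a multigraph $I$ and $j\ge j_0$, define a graph $G_j$ as follows.

Take vertices $v_i$ of *level* $i$ for $0\le i\le2j-2$, the elements of $V(I)$ at level $2j-1$, and the elements of $E(I)$ at level $2j$. The odd levels together form a clique, and the even levels form an independent set.

A vertex of odd level $s$ and a vertex of even level $s'$ are adjacent exactly when $s=s'+1$ or $s<s'-1$. There is one exception: $w\in V(I)$ and $e\in E(I)$ are adjacent exactly when $w$ is not an end of $e$. Finally, add a vertex $x$ adjacent only to $v_0$.

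A set $C\subseteq V(G_j)$ missing $x$ or $v_0$ induces a split graph. Suppose that $C$ contains both. Each step of an alternating walk raises the level by at most one. If $C$ misses some $v_i$, the walks stay among the earlier vertices $v_0,v_1,\dots$, and $x$ is a root.

Suppose that $C$ contains all the $v_i$. Then $\{x,v_0,v_3,v_5\}$ induces $2K_2$, and $x$ is its only vertex of degree one in $G_j[C]$. So only $x$ can be a root.

Put $T=C\cap V(I)$. Let $s$ be $|T|$ plus the number of elements of $C\cap E(I)$ with an end in $T$. We have $|D_i(x)|\le2i+1$ for $i<j$, and $|D_i(x)|=2j-1+s$ for $i\ge j$. Hence $G_j[C]\notin\mathcal P_S$ exactly when $s>j+1$.

The color class avoiding $x$ is always split. Therefore
$$\chi_{\mathcal P_S}(G_j;2)=2^{|V(G_j)|}-2\sum_{s>j+1}c_s,$$
where, with $e(T)$ the number of edges having an end in $T$,
$$\sum_sc_sz^s=\sum_{T\subseteq V(I)}z^{|T|}(1+z)^{e(T)}\,2^{|E(I)|-e(T)}.$$
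Varying $j$ gives all $c_s$ with $s>j_0+1$. The remaining coefficients involve only sets $T$ of bounded size and can be computed directly.

At $z=3$ the polynomial equals $Z_A(I)$, where $A$ is the $4\times4$ matrix with $A_{11}=2$ and all other entries 4. Apply Theorem 2.1(3). ∎

*Proof of Theorem 1.5.* We use Ladner's delayed diagonalization [16]. Enumerate the clocked polynomial-time machines $M_0,M_1,\dots$ and oracle machines $O_0,O_1,\dots$. We define a non-decreasing function $g$ with $g(1)=0$, and put $S=\{n:g(n)\text{ is even}\}$.

To obtain $g(n+1)$, run $n$ steps of an exhaustive search for:

- an input on which $M_i$ differs from $\chi_{\mathcal P_S}(-;2)$, if $g(n)=2i$;
- an input on which $O_i$, with oracle $\chi_{\mathcal P_S}(-;2)$, differs from #SAT, if $g(n)=2i+1$.

Set $g(n+1)=g(n)+1$ if the search succeeds, and $g(n+1)=g(n)$ otherwise. The search meets only graphs of order at most $n$, so it needs only $g(1),\dots,g(n)$. Thus $g(n)$ is computable in time polynomial in $n$, and $\mathcal P_S$ is recognizable in polynomial time.

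If $g$ were eventually equal to $2i$, then $S$ would be cofinite and $M_i$ would solve a #P-hard problem, by Lemma 7.2. If $g$ were eventually equal to $2i+1$, then $S$ would be finite and $O_i$ would reduce #SAT to an easy problem, by Lemma 7.1. Either case gives FP = #P.

So $g$ is unbounded, and every $M_i$ and every $O_i$ fails. ∎

## 8. Conclusions and open problems

For hereditary properties we have determined the complexity of $\chi_{\mathcal P}$ at every algebraic point other than 1 and 2. The point 1 is the membership problem. The point 2 is classified except for split-like properties that are not finitely defined, and Theorem 1.5 shows that this remaining family has no dichotomy between FP and #P-hardness unless FP = #P.

Our proofs use heredity throughout, and they impose conditions on single color classes only. They do not cover convex, harmonious or acyclic colorings.

**Problem 8.1.** Extend Theorem 1.2 to the colorings of [13] in which the union of any two classes must also have a given hereditary property.

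The constants in our reductions are obtained by maximality arguments, which do not give a procedure for finding them.

**Problem 8.2.** Given a finite set of forbidden induced subgraphs, can one decide which row of Table 1 applies, and at what cost?
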